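\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Witt rings with no quadratic extensions]{Abstract Witt Rings
that have no Quadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\def\thepart{A}

\newtheorem{theorem}{Theorem}[part]
\newtheorem{proposition}{Proposition}[part]
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[part]

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\parskip 9pt plus 3pt

Let $R$ be an abstract Witt ring in the sense of Marshall \cite{Ma}.
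The Witt ring of a field $F$ comes with the Witt rings of the fields
$F(\sqrt a)$, and much of the theory of quadratic forms rests on
passing back and forth between them. Whether such quadratic
extensions exist for abstract Witt rings, or equivalently for the
special groups of \cite{DM}, has remained open. In this paper we show
that they need not. In section~\ref{se:q} we find a constraint that a
quadratic extension imposes on $R$. In section~\ref{se:p} we show
that a violation of this constraint survives when the elements
demanded by Marshall's axioms are adjoined freely. Finally, in
section~\ref{se:ex} we construct abstract Witt rings with no
quadratic extension at any square class.

We write the group $G$ of square classes of $R$ additively. For
$x\in G$ let $\fm{x}$ be the corresponding unit of $R$, and define
$\rho\in G$ by $\fm{\rho}=-1$. Set
$\pf{x_1,\dots,x_n}=\prod_i(1-\fm{x_i})$, and let $I$ be the
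fundamental ideal. For $0\ne a\in G$, a \emph{quadratic extension of
$R$ at $a$} is an abstract Witt ring $R'$, with square class group
$G'$, together with a morphism $r\colon R\to R'$ and an $R$-linear
map $s\colon R'\to R$ such that
\begin{enumerate}
\item[(E1)] $\ker r=\pf{a}R$;
\item[(E2)] $s\circ r=0$;
\item[(E3)] $s(\fm{z})\notin I^2$ for every $z\in G'\setminus r(G)$.
\end{enumerate}
These conditions hold for $W(F)\to W(F(\sqrt a))$ when $s$ is the
Scharlau transfer along a nonzero functional vanishing on $F$. There
$s(\fm{z})$ is a binary form whose discriminant is the norm of $z$,
and (E3) is Hilbert's Theorem 90 \cite[Chapter VII, \S 3]{La}. We ask
for only part of the exact triangle of Elman and Lam \cite{EL}, so
the following theorem also applies to any stricter definition.

\begin{theorem}\label{th:1}
Let $R_0$ be an abstract Witt ring with fundamental ideal $I_0$.
\begin{enumerate}
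\item Suppose that $I_0^3$ contains no nonzero form of dimension less
than $8$, as is the case for the Witt ring of any field \cite{AP}.
Then $R_0$ is a retract of an infinite abstract Witt ring $R$ which
has no quadratic extension at any $a\ne 0$.
\item Suppose that $I_0^3=0$. Then $R_0$ embeds in an infinite
abstract Witt ring $R$ which has no quadratic extension at any
$a\ne0$, although
\begin{enumerate}
\item $I^3=0$, so that the Arason--Pfister Hauptsatz holds in $R$;
\item any finitely many elements of $I^2$ can be written
$\pf{u,t_1},\dots,\pf{u,t_k}$ with a common slot $u$;
\item Milnor's map $k_n(R)\to I^n/I^{n+1}$ is bijective for all $n$;
\item $R$ embeds in the Witt ring of a field.
\end{enumerate}
\end{enumerate}
In both cases $G$ is infinite, and it is countable if $R_0$ is.
\end{theorem}
\noindent Here $k_*(R)$ is the commutative graded $\Ft$-algebra
generated by $G$, with the relations $xy=0$ for $\pf{x,y}=0$.

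In particular, there are formally real examples and examples of every
level $2^n$. By (2)(d), no universal statement true in all Witt rings
of fields can be added to Marshall's axioms so as to guarantee
quadratic extensions.

The construction also applies to profinite groups. Call a map $q$
defined on $G\times G$ \emph{linked} if
\begin{equation*}
q(u,v)=q(u',v')\quad\Longrightarrow\quad
q(u,v)=q(u,x)=q(u',x)\ \text{ for some } x\in G.
\end{equation*}

\begin{corollary*}
There is a linked symmetric bilinear map $q\colon G\times G\to B$ of
countably infinite $\Ft$-vector spaces with the following property.
Let $\Gamma$ be a profinite group with $H^1(\Gamma,\Ft)=G$ and
$B\subset H^2(\Gamma,\Ft)$, whose cup product is $q$. Then no open
subgroup of index $2$ in $\Gamma$ has a linked cup product. Hence
neither $\Gamma$ nor any such subgroup is an absolute Galois group.
\end{corollary*}

Witt rings of elementary type are Witt rings of fields \cite{Ku}, and
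so have quadratic extensions. For general special groups, Roberto,
Ribeiro and Mariano \cite{RRM} name the lack of a clear analogue of
field extensions as the obstacle to proving the Hauptsatz, and they
propose a substitute built from multivalued polynomials.
Theorem~\ref{th:1} shows that no construction can satisfy (E1)--(E3)
in general. It does not decide the Hauptsatz. Nor does it treat finite
$G$, where an example would refute the abstract form of the Elementary
Type Conjecture. (See \cite{LS}, and \cite{P} for the recent proof of
that conjecture for fields.)

We use the following facts from the equivalence between abstract Witt
rings and quaternionic structures \cite[Chapters 2--4]{Ma}; see also
\cite{MY}.
\begin{enumerate}
\item[(W1)] $R/I\simeq\Z/2\Z$, the elements $\pf{x}$ generate $I$
additively, and $x\mapsto\pf{x}$ induces $G\simeq I/I^2$.
\item[(W2)] The map $(x,y)\mapsto\pf{x,y}$ is linked.
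\item[(W3)] Let $q\colon G\times G\to B$ be a linked symmetric
bilinear map of $\Ft$-vector spaces, and let $\rho\in G$ satisfy
$q(x,x)=q(\rho,x)$ for all $x$. Then there is an abstract Witt ring
with square class group $G$ and $\fm{\rho}=-1$, in which
$\pf{x,y}=\pf{x',y'}$ if and only if $q(x,y)=q(x',y')$.
\item[(W4)] A homomorphism of square class groups which preserves
$\rho$ and the relation $\pf{x,y}=0$ extends uniquely to a morphism
of abstract Witt rings.
\end{enumerate}
Beyond these we need only classical results on quadratic forms and
Brauer groups of fields.

\section{Quadratic Extensions}\label{se:q}

Two Pfister forms which become equal in a quadratic extension acquire
a common slot there. Either this slot comes from $G$, or its norm is a
nontrivial element of three norm groups at once. This gives the
following criterion.

\begin{theorem}\label{th:2}
\
\begin{enumerate}
\item Let $R$ be an abstract Witt ring, and let $a,e,f,b,d\in G$ with
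$a\ne0$ and
\begin{equation*}
\pf{e,b}-\pf{f,d}\in\pf{a}R.
\end{equation*}
Assume that $n=0$ is the only element of $G$ for which $\pf{a,n}$,
$\pf{e,n}$ and $\pf{f,n}$ all lie in $I^3$. If $R$ has a quadratic
extension at $a$, then for some $x\in G$
\begin{equation*}
\pf{e,b}-\pf{e,x}\in\pf{a}R\quad\text{and}\quad
\pf{f,d}-\pf{f,x}\in\pf{a}R.
\end{equation*}
\item Let $\Gamma$ be a profinite group, $G=H^1(\Gamma,\Ft)$, and
$a,e,f,b,d\in G$ with $a\ne 0$ and $eb+fd\in aG$. Assume that $n=0$
is the only element of $G$ with $an=en=fn=0$. If the cup product of
$\Delta=\ker a$ is linked, then for some $x\in G$ both $e(b+x)$ and
$f(d+x)$ lie in $aG$.
\end{enumerate}
\end{theorem}
\noindent For fields, the failure of such an $x$ to exist is measured
by a homology group attached to the triquadratic extension
$F(\sqrt a,\sqrt e,\sqrt f)$. These groups, and their description by
norm groups, go back to Elman, Lam, Shapiro, Tignol and Wadsworth
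\cite{ELTW,STW}. We need to know that (E1)--(E3) alone suffice.

\begin{proof}
(1). By (E1) we have $\pf{re,rb}=\pf{rf,rd}$ in $R'$. By (W2) there
is $z\in G'$ with
\begin{equation}\label{eq:z}
r\pf{e,b}=\pf{re,z},\qquad r\pf{f,d}=\pf{rf,z}.
\end{equation}
Put $\varphi=s(\fm{z})$. Applying $s$ to \eqref{eq:z} and using (E2)
and $R$-linearity, we obtain $\pf{e}\varphi=\pf{f}\varphi=0$.
Moreover $\pf{a}\varphi=s(r\pf{a}\cdot\fm{z})=0$.

Since $\pf{a}\notin I^2$, the last equation forces $\varphi\in I$.
Write $\varphi\equiv\pf{n}\bmod I^2$. Then $\pf{a,n}$, $\pf{e,n}$ and
$\pf{f,n}$ lie in $I^3$, so $n=0$ and $\varphi\in I^2$. By (E3),
$z=rx$ for some $x\in G$. The conclusion follows from \eqref{eq:z}
and (E1).

(2). The sequence $0\to\Ft\to\Ft[\Gamma/\Delta]\to\Ft\to0$ and
Shapiro's Lemma give the exact sequence
\begin{equation*}
H^1(\Gamma)\xrightarrow{\res}H^1(\Delta)\xrightarrow{\cor}
H^1(\Gamma)\xrightarrow{\ a\ }H^2(\Gamma)\xrightarrow{\res}H^2(\Delta),
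\end{equation*}
with coefficients in $\Ft$. Hence $\res(eb)=\res(fd)$, and there is
$z\in H^1(\Delta)$ with $\res(eb)=\res(e)z$ and $\res(fd)=\res(f)z$.
Let $n=\cor z$. Then $an=0$ by exactness, and $en=fn=0$ by the
projection formula. Therefore $n=0$ and $z=\res x$ for some $x\in G$.
Now $e(b+x)$ and $f(d+x)$ restrict to zero, and so lie in $aG$.
\end{proof}

\section{Presentations and Obstructions}\label{se:p}

Let $V$ be an $\Ft$-vector space with a distinguished element $\rho$,
possibly zero. Set
\begin{equation*}
S(V)=\Sym^2V/\{v^2+\rho v: v\in V\}.
\end{equation*}
A \emph{presentation} is a pair $(V,\Nc)$, where $\Nc$ is a subspace
of $S(V)$, whose elements we call \emph{relations}. It determines a
symmetric bilinear map
\begin{equation*}
q\colon V\times V\to B:=S(V)/\Nc
\end{equation*}
with $q(v,v)=q(\rho,v)$. An \emph{extension} of $(V,\Nc)$ is a
presentation $(V',\Nc')$ with $V\subset V'$, the same $\rho$, and
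$\Nc'\cap S(V)=\Nc$. For a subspace $P\subset V$, let
$PV\subset S(V)$ be the span of the products $pv$ with $p\in P$ and
$v\in V$, and put
\begin{equation*}
Z_P=\Nc\cap PV.
\end{equation*}

An \emph{obstruction at $a$} is a relation
\begin{equation*}
\omega=eb+fd+at\in\Nc,\qquad e,f,b,d,t\in V,
\end{equation*}
for which $U=\spn(a,e,f)$ has dimension $3$ and
\begin{enumerate}
\item[(O1)] the only $n\in V$ with $Un\subset\Nc$ is $n=0$;
\item[(O2)] $\omega\notin\sum_P Z_P$, where $P$ runs over the
$2$-dimensional subspaces of $U$.
\end{enumerate}
An extension \emph{preserves obstructions} if every obstruction of
$(V,\Nc)$ is an obstruction of $(V',\Nc')$.

\begin{proposition}\label{pr:ops}
Let $(V,\Nc)$ be a presentation. Each of the following can be
achieved in an extension $(V',\Nc')$ which preserves obstructions and
has $\dim V'/V<\infty$.
\begin{enumerate}
\item\label{it:link} Given $u,v,u',v'\in V$ with $uv+u'v'\in\Nc$,
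there is $x\in V'$ such that $u(x+v)$ and $u'(x+v')$ lie in $\Nc'$.
\item\label{it:slot} Given $\eta_1,\dots,\eta_k\in S(V)$, there are
$u,t_1,\dots,t_k\in V'$ with $ut_i+\eta_i\in\Nc'$ for all $i$.
\item\label{it:cube} Given $u,v,v'\in V$, there are $x,y\in V'$ such
that $ux$, $uy$ and $(v+x)(v'+y)$ lie in $\Nc'$.
\item\label{it:obs} Given $0\ne a\in V$, there is an obstruction at
$a$ in $(V',\Nc')$.
\end{enumerate}
\end{proposition}

We first connect obstructions with Theorem~\ref{th:2}.

\begin{lemma}\label{le:nox}
If $eb+fd+at$ is an obstruction at $a$, then there is no $x\in V$ for
which both $q(e,b+x)$ and $q(f,d+x)$ lie in $q(a,V)$.
\end{lemma}

\begin{proof}
Otherwise there are $c,c'\in V$ such that
\begin{equation*}
\zeta=e(b+x)+ac\quad\text{and}\quad\zeta'=f(d+x)+ac'
\end{equation*}
are relations. Then so is
$\zeta''=\omega+\zeta+\zeta'=(e+f)x+a(t+c+c')$. These three relations
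lie in $Z_P$ for $P=\spn(a,e)$, $\spn(a,f)$ and $\spn(a,e+f)$,
respectively. Their sum is $\omega$, contrary to (O2).
\end{proof}

We adjoin one vector at a time. If $V'=V\oplus\Ft x$, then
$x^2=\rho x$ in $S(V')$ and
\begin{equation*}
S(V')=S(V)\oplus Vx.
\end{equation*}
Let $\partial=\partial_x\colon S(V')\to V$ be the coefficient of $x$.
For a subspace $P\subset V$ we have $PV'=PV\oplus Px$, whence
\begin{equation}\label{eq:P}
\partial(PV')=P\quad\text{and}\quad PV'\cap\ker\partial=PV.
\end{equation}
A \emph{simple extension} of $(V,\Nc)$ is a presentation
$(V\oplus\Ft x,\Nc')$, where $\Nc'$ is spanned by $\Nc$ and at most
two further relations whose images under $\partial$ are linearly
independent. The independence gives $\Nc'\cap S(V)=\Nc$. We say that
the simple extension is \emph{split over} a subspace $V_0\subset V$
if for every nonzero $w\in\partial(\Nc')\cap V_0$ there is $v_w\in V$
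with $w(x+v_w)\in\Nc'$.

\begin{lemma}\label{le:keep}
Let $\omega$ be an obstruction of $(V,\Nc)$, with associated space
$U$. Then $\omega$ remains an obstruction in every simple extension
which is split over $U$.
\end{lemma}

\begin{proof}
Put $W=\partial(\Nc')$, so that $\dim W\le2$.

(O1). Suppose that $Un\subset\Nc'$. If $n\in V$, then $Un\subset\Nc$
and $n=0$. If $n\notin V$, then $\partial(un)=u$ for all $u\in U$.
This gives $U\subset W$, which is impossible.

(O2). Suppose that $\omega=\sum_P\zeta_P$ with
$\zeta_P\in\Nc'\cap PV'$. By \eqref{eq:P} the vector
$w_P=\partial\zeta_P$ lies in $P\cap W$. For nonzero $w\in W\cap U$
put $\nu(w)=w(x+v_w)\in\Nc'$, and put $\nu(0)=0$. Then
$\zeta_P+\nu(w_P)$ lies in $\Nc'\cap PV'$ and is killed by
$\partial$. By \eqref{eq:P} it lies in $\Nc\cap PV=Z_P$.

Now consider $\nu=\sum_P\nu(w_P)$. Since $\dim W\le 2$, we may choose
a $2$-dimensional subspace $Q$ of $U$ containing $W\cap U$. Then
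$\nu\in\Nc'\cap QV'$ and
$\partial\nu=\sum_Pw_P=\partial\omega=0$, so $\nu\in Z_Q$. Hence
\begin{equation*}
\omega=\nu+\sum_P\bigl(\zeta_P+\nu(w_P)\bigr)\in\sum_PZ_P,
\end{equation*}
contradicting (O2) for $(V,\Nc)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ops}]
In each case we give a finite chain of simple extensions, all split
over the original space $V$. By Lemma~\ref{le:keep} such a chain
preserves obstructions.

(\ref{it:link}). If $u=0$ take $x=v'$, and if $u'\in\{0,u\}$ take
$x=v$. Otherwise $u$ and $u'$ are independent, and we adjoin $x$ with
the relations $u(x+v)$ and $u'(x+v')$. Adding these to $uv+u'v'$
shows that $(u+u')x\in\Nc'$. Thus each of the three nonzero vectors
of $\partial(\Nc')$ has a relation of the required shape.

(\ref{it:slot}). Adjoin $u$ with no relation. Then adjoin each $t_i$
in turn, with the relation $ut_i+\eta_i$. At these steps
$\partial(\Nc')=\Ft u$, which meets $V$ trivially.

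(\ref{it:cube}). If $u=0$ take $x=v$ and $y=0$. Otherwise adjoin $x$
with the relation $ux$, and then $y$ with the relations $uy$ and
$(v+x)(v'+y)$. At the second step $\partial(\Nc')=\spn(u,v+x)$ meets
$V$ in $\Ft u$, and $uy$ is a relation.

(\ref{it:obs}). Adjoin $e$, $f$, $b$ and $t$ with no relations, and
then $d$ with the relation $\omega=eb+fd+at$. At the last step
$\partial(\Nc')=\Ft f$ meets $V$ trivially. We have
$\Nc'=\Nc\oplus\Ft\omega$, and it remains to show that $\omega$ is an
obstruction.

For each of the five new vectors $y$, form $\partial_y$ with respect
to the span of $V$ and the other four. Let $P$ be a $2$-dimensional
subspace of $U$. By \eqref{eq:P}, each of $\partial_b$, $\partial_d$
and $\partial_t$ maps $PV'$ into $P$. But they send any element of
$\omega+\Nc$ to $e$, $f$ and $a$, respectively, and these do not all
lie in $P$. Therefore $\Nc'\cap PV'\subset\Nc$, which proves (O2).

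Finally suppose that $Un\subset\Nc'$. By the inclusion just proved,
$en$ and $fn$ lie in $\Nc\subset S(V)$. Write $n=\epsilon e+n'$,
where $n'$ does not involve $e$. Then
$0=\partial_e(en)=\epsilon\rho+n'$, so $n\in\{0,e+\rho\}$. In the
same way $n\in\{0,f+\rho\}$. Hence $n=0$, which proves (O1).
\end{proof}

\section{Abstract Witt Rings That Have No Quadratic
Extensions}\label{se:ex}

We obtain our rings by iterating Proposition~\ref{pr:ops}. The
procedure is modelled on Hall's free completion of a partial
projective plane \cite{H}; the idea of bounding the number of
quadratic relations per generator appears in Baudisch's construction
\cite{Ba}. The next lemma, which uses a tower of function fields as
in \cite{Me}, lets us read $q$ off from the resulting ring.

\begin{lemma}\label{le:field}
Let $(V,\Nc)$ be a presentation. There are a field $F$ of
characteristic $0$ with $I^3F=0$ and an embedding
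$V\subset F^\times/F^{\times2}$, taking $\rho$ to $-1$, such that the
map $S(V)\to\Br F$ given by quaternion algebras has kernel $\Nc$.
\end{lemma}

\begin{proof}
Let $k=\mathbb{C}$ if $\rho=0$ and $k=\mathbb{R}$ otherwise. Choose an
ordered basis $(x_i)$ of a complement of $\Ft\rho$ in $V$, and let
$F_0=k(x_i)$ be the rational function field. A basis of $S(V)$
consists of the $x_ix_j$ with $i<j$, together with $\rho^2$ and the
$\rho x_i$ if $\rho\ne0$. Taking residues along the $x_i$, and using
$(-1,-1)_{\mathbb{R}}\ne0$, we see that $S(V)\to\Br F_0$ is
injective.

By Amitsur's theorem \cite[Theorem 5.4.1]{GS}, the function field of
the Severi--Brauer variety of an algebra $A$ splits exactly the
multiples of the class of $A$. Applying this successively to the
members of a well-ordered basis of $\Nc$, we obtain $F_1/F_0$ with
$\ker(\Br F_0\to\Br F_1)=\Nc$.

The quadric of a $3$-fold Pfister form has geometric Picard group
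generated by the hyperplane class, so its function field splits no
nonzero Brauer class. Adjoining such function fields repeatedly, we
reach a field $F$ over which all $3$-fold Pfister forms are
hyperbolic, with $\Br F_1\to\Br F$ injective. Since $F_0$ is
algebraically closed in $F$, the space $V$ embeds in
$F^\times/F^{\times2}$.
\end{proof}

Suppose now that the map $q$ of $(V,\Nc)$ is linked, and let $R$ be
the ring given by (W3). By (W4), Lemma~\ref{le:field} yields a
morphism $R\to W(F)$. Following it by the Clifford invariant, we
obtain a homomorphism
\begin{equation}\label{eq:c}
c\colon I^2\to B,\qquad c(\pf{x,y})=q(x,y),\qquad c(I^3)=0.
\end{equation}

\begin{proposition}\label{pr:none}
Suppose that $q$ is linked, that $eb+fd+at$ is an obstruction at $a$,
and that $q(e,b)=q(u,t_1)$ and $q(f,d)=q(u,t_2)$ for some
$u,t_1,t_2\in V$. Then $R$ has no quadratic extension at $a$.
\end{proposition}

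\begin{proof}
We have $q(u,t_1+t_2)=q(a,t)$, and so by (W3)
\begin{equation*}
\pf{e,b}-\pf{f,d}=\pf{u}\bigl(\fm{t_2}-\fm{t_1}\bigr)
=\fm{t_2}\pf{u,t_1+t_2}=\fm{t_2}\pf{a,t}.
\end{equation*}
If $\pf{a,n}$, $\pf{e,n}$ and $\pf{f,n}$ lie in $I^3$, then
$Un\subset\Nc$ by \eqref{eq:c}, and $n=0$ by (O1). Thus
Theorem~\ref{th:2}(1) applies. If $R$ had a quadratic extension at
$a$, then for some $x\in V$ both $\pf{e,b}-\pf{e,x}$ and
$\pf{f,d}-\pf{f,x}$ would lie in $\pf{a}R\cap I^2$.

If $\pf{a}\psi\in I^2$, then $\psi\in I$ because $\pf{a}\notin I^2$.
Writing $\psi\equiv\pf{v}\bmod I^2$, we find $c(\pf{a}\psi)=q(a,v)$.
Hence $q(e,b+x)$ and $q(f,d+x)$ would lie in $q(a,V)$, contrary to
Lemma~\ref{le:nox}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $G_0$ be the square class group of $R_0$. The identities
\begin{equation}\label{eq:add}
\pf{x+y}=\pf{x}+\pf{y}-\pf{x,y},\qquad \pf{x,x}=\pf{\rho,x}
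\end{equation}
show that $xy\mapsto\pf{x,y}$ defines a surjection
$S(G_0)\to I_0^2/I_0^3$. Let $\Nc_0$ be its kernel. A difference of
two $2$-fold Pfister forms is represented by a form of dimension $6$.
In both parts of the theorem, therefore, two such Pfister forms which
agree modulo $I_0^3$ are equal. By (W2) the map $q_0$ of
$(G_0,\Nc_0)$ is linked, and $q_0(x,y)=0$ if and only if
$\pf{x,y}=0$.

We consider four kinds of task. Tasks of types 1, 2 and 3 are
instances of parts (\ref{it:link}), (\ref{it:slot}) and
(\ref{it:cube}) of Proposition~\ref{pr:ops}. A task of type 4 is an
instance of part (\ref{it:obs}), followed by part (\ref{it:slot}) for
$\eta_1=eb$ and $\eta_2=fd$. For (1) we allow only types 1 and 4. For
(2) we allow all four types.

Let $(V_1,\Nc_1)$ be obtained from $(G_0,\Nc_0)$ by adjoining one
vector with no relation. Given $(V_m,\Nc_m)$, well-order the allowed
tasks whose data lie in $V_m$ or $S(V_m)$. Perform them in turn as in
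the proof of Proposition~\ref{pr:ops}, taking unions at limit
ordinals, and call the result $(V_{m+1},\Nc_{m+1})$. Let $(V,\Nc)$ be
the union over all $m$. Then $V$ is infinite, and it is countable if
$R_0$ is.

The tasks of type 1 make $q$ linked. Let $R$ be the associated
abstract Witt ring, so that $G=V$. By (W4) the inclusion
$G_0\subset V$ gives a morphism $R_0\to R$. A failure of (O1) or (O2)
involves only finitely many vectors and relations, so obstructions
are preserved by unions of chains. The tasks of type 4 therefore
provide the hypotheses of Proposition~\ref{pr:none} for every
$0\ne a\in V$. Hence $R$ has no quadratic extension.

(1). We extend the identity of $G_0$ along the construction to a
linear map $\pi\colon V\to G_0$ carrying $\Nc$ into $\Nc_0$. Send the
extra vector of $V_1$ to $0$. In a task of type 4, send all the new
vectors to $0$. Every term of every new relation contains a new
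vector, so these relations map to $0$. In a task of type 1 we have
$q_0(\pi u,\pi v)=q_0(\pi u',\pi v')$. Since $q_0$ is linked, we may
choose $\pi x\in G_0$ so that $q_0(\pi u,\pi x)$ and
$q_0(\pi u',\pi x)$ both take this value. Then both new relations map
into $\Nc_0$. By (W4), $\pi$ extends to a morphism $R\to R_0$ which
is left inverse to $R_0\to R$.

(2). Let $u,v,v'\in V$, and choose $x$ and $y$ as in
Proposition~\ref{pr:ops}(\ref{it:cube}). By (W3) we have
$\pf{u,v}=\pf{u,v+x}$ and $\pf{u,v'}=\pf{u,v'+y}$, whence
\begin{equation*}
\pf{u,v,v'}=\pf{u}\pf{v+x,v'+y}=0.
\end{equation*}
This proves (a). By \eqref{eq:add} the map $(x,y)\mapsto\pf{x,y}$ is
now biadditive, and $I^2$ consists of sums of its values. By (W3) and
the tasks of type 2, any finitely many of these values have a common
slot. This proves (b). It follows from (b) and (W3) that $c$ is
injective.

For (c), the cases $n\le1$ are (W1). In $k_3(R)$ we have
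$uvv'=u(v+x)(v'+y)=0$, so $k_n(R)=0$ for $n\ge3$. If
$q(u,v)=q(u',v')$, then linkage gives $x$ with $uv=ux=u'x=u'v'$ in
$k_2(R)$. By (b), every element of $k_2(R)$ is therefore a single
product $ut$, and this product is zero if $\pf{u,t}=0$. Hence the
surjection $k_2(R)\to I^2$ is injective.

The morphism $R\to W(F)$ is injective on $R/I$ and on $I/I^2\simeq V$,
and it is injective on $I^2$ because $c$ is. This proves (d).
Finally, $R_0\to R$ is injective for the same reason: $G_0$ embeds in
$V$, and $I_0^2\simeq S(G_0)/\Nc_0$ embeds in $B$ because
$\Nc\cap S(G_0)=\Nc_0$.
\end{proof}

\begin{proof}[Proof of Corollary to Theorem~\ref{th:1}]
Take the map $q$ constructed for Theorem~\ref{th:1}(2) with
$R_0=\Z/2\Z$. The spaces $V$ and $B$ are countable, and each task of
type 4 enlarges both. An open subgroup $\Delta$ of index $2$ is the
kernel of some $0\ne a\in V$, and there is an obstruction at $a$. If
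the cup product of $\Delta$ were linked, then (O1) and
Theorem~\ref{th:2}(2) would contradict Lemma~\ref{le:nox}.

The cup product of an absolute Galois group is linked. This is the
Common Slot Theorem \cite[Chapter III, \S4]{La} in characteristic not
$2$, and in characteristic $2$ the second cohomology vanishes. Since
open subgroups of absolute Galois groups are absolute Galois groups,
the last assertion follows.
\end{proof}

\begin{remark*}
It is the transfer $s$, and not the restriction $r$, that fails to
exist. Indeed, let $R$ be any abstract Witt ring with $I^3=0$, let
$\Nc$ be the kernel of $S(G)\to I^2$, and let $0\ne a\in G$. Apply
tasks of type 1 to the presentation consisting of $G/\Ft a$ and the
image of $\Nc$. We obtain an abstract Witt ring $R'$ and a morphism
$r\colon R\to R'$ killing $\pf{a}$. The induced map on square classes
has kernel $\Ft a$, and $c\circ r$ has kernel $\pf{a}I$ on $I^2$.
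Hence $r$ satisfies (E1).
\end{remark*}

\begin{thebibliography}{ELTW}

\bibitem[AP]{AP} J.~K.~Arason and A.~Pfister, Beweis des Krullschen
Durchschnittsatzes f\"ur den Wittring, \emph{Invent. Math.}
\textbf{12} (1971), 173--176.

\bibitem[Ba]{Ba} A.~Baudisch, A new uncountably categorical group,
\emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 3889--3940.

\bibitem[DM]{DM} M.~Dickmann and F.~Miraglia, \emph{Special groups:
Boolean-theoretic methods in the theory of quadratic forms}, Mem.
Amer. Math. Soc. \textbf{145} (2000), no.~689.

\bibitem[EL]{EL} R.~Elman and T.~Y.~Lam, Quadratic forms under
algebraic extensions, \emph{Math. Ann.} \textbf{219} (1976), 21--42.

\bibitem[ELTW]{ELTW} R.~Elman, T.~Y.~Lam, J.-P.~Tignol and
A.~R.~Wadsworth, Witt rings and Brauer groups under multiquadratic
extensions, I, \emph{Amer. J. Math.} \textbf{105} (1983), 1119--1170.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central simple
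algebras and Galois cohomology}, Cambridge Stud. Adv. Math. 101,
Cambridge University Press, 2006.

\bibitem[H]{H} M.~Hall, Projective planes, \emph{Trans. Amer. Math.
Soc.} \textbf{54} (1943), 229--277.

\bibitem[Ku]{Ku} M.~Kula, Fields with prescribed quadratic form
schemes, \emph{Math. Z.} \textbf{167} (1979), 201--212.

\bibitem[La]{La} T.~Y.~Lam, \emph{Introduction to quadratic forms
over fields}, Grad. Stud. Math. 67, American Mathematical Society,
2005.

\bibitem[LS]{LS} N.~Lorenz and A.~Sch\"onert, Normal quaternionic
matrices and finitely generated Witt rings, arXiv:2505.14485.

\bibitem[Ma]{Ma} M.~Marshall, \emph{Abstract Witt rings}, Queen's
Papers in Pure and Appl. Math. 57, Queen's University, Kingston,
1980.

\bibitem[MY]{MY} M.~Marshall and J.~Yucas, Linked quaternionic
mappings and their associated Witt rings, \emph{Pacific J. Math.}
\textbf{95} (1981), 411--425.

\bibitem[Me]{Me} A.~S.~Merkurjev, Simple algebras and quadratic
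forms, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{55} (1991),
218--224.

\bibitem[P]{P} P.~Pstragowski, The Elementary Type Conjecture is
true, arXiv:2612.34634.

\bibitem[RRM]{RRM} K.~M.~A.~Roberto, H.~R.~O.~Ribeiro and
H.~L.~Mariano, The general Arason--Pfister Hauptsatz,
arXiv:2210.03784.

\bibitem[STW]{STW} D.~B.~Shapiro, J.-P.~Tignol and A.~R.~Wadsworth,
Witt rings and Brauer groups under multiquadratic extensions, II,
\emph{J. Algebra} \textbf{78} (1982), 58--90.

\end{thebibliography}

\end{document}
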